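\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\MO}{{\mathcal O}}
\newcommand{\ML}{{\mathcal L}}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\op}{\overline{\psi}}
\newcommand{\sect}[1]{\vspace{0.5cm}{\bf #1}\par\nopagebreak\vspace{0.1cm}}

\begin{document}
\parindent=0pt
\parskip=7pt

\title[Supersingular primes of Drinfeld modules]
{Supersingular primes of Drinfeld modules of rank two: none or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd. We show that a Drinfeld $\F_q[T]$-module of rank two over $\F_q(T)$ has either no prime of good supersingular reduction or infinitely many. The first alternative occurs, by examples of Poonen. More generally, over any finite extension of $\F_q(T)$, one supersingular place of local degree one forces infinitely many supersingular places. The number of underlying primes of degree at most $n$ is then $\gg \log n$ for all large $n$, and $\gg n^2/(\log n)^5$ for infinitely many $n$. Over each finite separable extension, this applies to a set of integral $j$-invariants of density one.
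\end{abstract}
\maketitle

\sect{0. Introduction.}

(0.1) Elkies proved that an elliptic curve over $\mathbb Q$, or over a number field with a real place, has infinitely many supersingular primes \cite{El1}, \cite{El2}. The corresponding problem for Drinfeld modules of rank two over $\F_q(T)$, with $q$ odd, was taken up by Brown \cite{Br}. He obtained infinitely many supersingular primes for the modules outside an ``exceptional'' class defined by conditions on the $j$-invariant; see also David \cite{Da}. Poonen \cite{Po} then showed that some exceptions are unavoidable: there are modules over $\F_q(T)$ without any supersingular prime.

This left open which of the remaining modules have infinitely many supersingular primes. We show that they are precisely those which have at least one.

(0.2) Let $q$ be odd, $A=\F_q[T]$ and $K=\F_q(T)$. Let $\phi$ be a Drinfeld $A$-module of rank two and generic characteristic over a finite extension $L$ of $K$. A finite place of $L$ is {\em supersingular} if $\phi$ has good supersingular reduction there. We let $N_\phi(n)$ be the number of primes of $A$ of degree $\leq n$ that lie below a supersingular place.

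Our main result, Theorem 5.3, is as follows. Suppose that $\phi$ has one supersingular place $v$ whose completion $L_v$ equals the completion of $K$. Then there is some $c>0$ such that
$$\begin{array}{ll}
N_\phi(n)\geq c\log n & \mbox{for all large } n,\\[2pt]
N_\phi(n)\geq c\,n^2/(\log n)^5 & \mbox{for infinitely many } n.
\end{array}\leqno{(0.2.1)}$$
For $L=K$ the condition on $L_v$ is empty, which gives the alternative of the title (Corollary 5.4). So whenever a module over $K$ has infinitely many supersingular primes, a finite computation proves this.

Among the $\asymp q^{2n}$ invariants $j\in K$ of height $\leq n$, only $O(q^{3n/2})$ can violate (0.2.1), see Corollary 6.2. Over any finite separable $L/K$, the bounds hold for almost all integral $j$ (Corollary 6.3).

(0.3) As in \cite{El1} and \cite{Br}, we apply quadratic reciprocity to the value at $j(\phi)$ of the class polynomial $H_\ell$ of a prime discriminant $\ell$. The proof has two main steps.
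\begin{itemize}
\item[(i)] At each place $w$ of $K$ that does not split in $K(\sqrt\ell)$, the polynomial $H_\ell$ has exactly one root $j_w(\ell)$ in $K_w$. Only these roots contribute to the product formula (Proposition 3.2).
\item[(ii)] For a fixed prime $P$ and varying $\ell$, the roots $j_P(\ell)$ approximate the invariant of every module over $K_P$ with good supersingular reduction (Propositions 1.5 and 4.6).
\end{itemize}
By (ii), a known supersingular prime lets us choose one sign in the product formula at will. It thus does the work of the real place in Elkies' proof.

(0.4) The paper is organized as follows. Section 1 studies the endomorphisms of a supersingular module that anticommute with Frobenius, and counts the primes among their squares. Section 2 introduces the roots $j_w(\ell)$, and Section 3 derives the product formula. The $P$-adic approximation is carried out in Section 4 and the main theorem is proved in Section 5. Section 6 contains applications, examples, and the questions that we cannot answer.

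(0.5) Several ingredients have well-known models. Lemma 4.4 is a case of the canonical lifting of Deuring and Gross \cite{Gr}; see \cite{BK} and \cite{Do} for Drinfeld modules. We prove it directly because the same calculation yields its converse, Lemma 4.5. The $P$-adic distribution of CM points in supersingular discs is studied for elliptic curves in \cite{HMR}. Lemma 1.3(iii) is of the same kind as Kaneko's bound \cite{Ka}. For quantitative forms of Elkies' argument see Fouvry--Murty \cite{FM}, and for extensions of his theorem over number fields see \cite{Ja} and \cite{Ch}. Our general references are \cite{Pa} and \cite{Ro}.

\sect{Notation.}

$\F=\F_q$ with $q$ odd, $A=\F[T]$, $K=\F(T)$, $K_\infty=\F((T^{-1}))$, $|T|=q$;\\
$P,Q,r$ denote primes of $A$, that is, monic irreducible polynomials;\\
$A_P$, $K_P$, $v_P$, $\F_P=A/P$ are the completions, valuation and residue field at $P$;\\
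$\chi_P$ is the quadratic character of $\F_P$;\\
$(\,.\,,\,.\,)_w$ is the quadratic Hilbert symbol of $K_w$;\\
$R\{\tau\}$ is the twisted polynomial ring with $\tau a=a^q\tau$, and $\partial x$ is the constant term of $x\in R\{\tau\}$.

All Drinfeld modules have rank two. If $\psi_T=T+g\tau+\Delta\tau^2$, then $j(\psi)=g^{q+1}/\Delta$. A module {\em over} $A_P$ is one with $g\in A_P$ and $\Delta\in A_P^*$. A {\em discriminant} is an irreducible $\ell\in A$ of odd degree, not necessarily monic. Implied constants may always depend on $q$.

\sect{1. Supersingular modules over the prime field.}

(1.1) Let $\op$ be a Drinfeld module over $\F_P$, with endomorphism ring $\MO$ over the algebraic closure and Frobenius endomorphism $\pi=\tau^{\deg P}$. We use the following facts (\cite{Ge3}, \cite{Pa} Chapter 4).

The module $\op$ is supersingular if and only if $\MO$ is non-commutative, and this depends only on $j(\op)$. In that case $\MO$ is a maximal $A$-order in the quaternion algebra $B$ over $K$ ramified exactly at $P$ and $\infty$. Further, $\pi^2-a\pi-\epsilon P=0$ with $\epsilon\in\F^*$, $a\in A$ and $\deg a\leq\frac12\deg P$, and $P$ divides $a$ if $\op$ is supersingular.

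In this section $\op$ is supersingular. Hence $a=0$ and
$$\pi^2=\epsilon P.\leqno{(1.1.1)}$$
The field $F=K(\pi)$ has constant field $\F$, genus $g_F=\lfloor(\deg P-1)/2\rfloor$ and ring of integers $\MO_F=A[\pi]$. The only finite prime that ramifies in it is $P$. As $F\subset B$, there is only one place of $F$ above $\infty$. Its degree $\delta$ is $1$ if $\deg P$ is odd and $2$ otherwise. We write $N$ for the norm from $F$ to $K$.

(1.2) Put
$$\La=\La(\op):=\{\beta\in\MO~|~\pi\beta=-\beta\pi\}.$$
By the Skolem--Noether theorem, $\La$ is an invertible $\MO_F$-module. Each $\beta\in\La$ has reduced trace zero, so $\beta^2=-{\rm Nrd}(\beta)\in A$. For $x\in F$ we have $(x\beta)^2=N(x)\beta^2$. For $\beta\neq0$ we define the integral ideal $\fb(\beta)$ of $\MO_F$ by $\MO_F\beta=\fb(\beta)\La$.

{\bf 1.3 Lemma.} {\it
\begin{itemize}
\item[(i)] For each prime $r$ there is some $\beta\in\La$ with $r\nmid\beta^2$. For all $\beta\neq0$ we have $N\fb(\beta)=(\beta^2)$.
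\item[(ii)] If $\deg P$ is even, then $\deg\beta^2$ is odd for all $0\neq\beta\in\La$.
\item[(iii)] If two non-associate discriminants of degree $d$ are squares of elements of $\La$, then $\deg P\leq 2d$.
\end{itemize}}

\begin{proof}
(i) Conjugation by $\pi$ is an involution of $\MO\otimes A_r$. For $r\neq P$ this holds as $\pi$ is a unit, and for $r=P$ as the maximal order is unique. Since $q$ is odd, $\MO\otimes A_r$ is the orthogonal sum of $\MO_F\otimes A_r$ and $\La\otimes A_r$.

If $r\neq P$, the norm form of $\MO\otimes A_r\cong M_2(A_r)$ is unimodular, so it takes a unit value on $\La\otimes A_r$. If $r=P$, the residue field of $\MO\otimes A_P$ is quadratic over $\F_P$, while that of $\MO_F\otimes A_P$ is $\F_P$. So again $\La\otimes A_r$ contains a unit. This gives the first assertion.

It follows that $\gamma^2\in A_r^*$ for a generator $\gamma$ of $\La\otimes A_r$ over $\MO_F\otimes A_r$. Writing $\beta=x\gamma$, we get the second assertion locally at $r$.

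(ii) As $B$ ramifies at $\infty$, we have $(\epsilon P,\beta^2)_\infty=-1$. Hence the two entries cannot both have even degree.

(iii) Let $\ell=\beta^2$ and $\ell'=\beta'^2$. The product $\beta\beta'$ commutes with $\pi$, so it equals $u+u'\pi$ with $u,u'\in A$. Taking norms gives $\ell\ell'=u^2-\epsilon Pu'^2$. Here $u'\neq0$, as $\ell\ell'$ is not a square. The leading terms on the right cannot cancel, as $\epsilon P$ is not a square in $K_\infty$. Thus $2d\geq\deg P$.
\end{proof}

(1.4) Fix $M\geq0$ and $\beta_1\in\La$ with $P\nmid\beta_1^2$. Let $h_M$ be the order of the ray class group of $\MO_F$ modulo $P^M\MO_F$. In particular $h_0=\#{\rm Pic}(\MO_F)$. Let $S$ be a set of $k$ primes different from $P$, and put $\deg S=\sum_{r\in S}\deg r$. For odd $d$, we consider the elements $\beta\in\La$ such that
$$\begin{array}{l}
\beta\in\beta_1+P^M\La,\quad \beta^2\mbox{ is irreducible of degree } d,\\[2pt]
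\chi_r(\beta^2)=1\mbox{ for all } r\in S.
\end{array}\leqno{(1.4.1)}$$

{\bf 1.5 Proposition.} {\it The number of ideals $\fb(\beta)$ with $\beta$ as in $(1.4.1)$ is
$$\frac{\delta}{2^kh_M}\cdot\frac{q^d}{d}+O\Big(\big((M+1)\deg P+\deg S\big)\,q^{d/2}\Big),$$
where the implied constant depends at most on $q$.}

\begin{proof}
By Lemma 1.3(i) and the Chinese Remainder Theorem, we may move $\beta_1$ in its class modulo $P^{M+1}\La$ so that $\beta_1^2$ is also prime to $S$. Put $\fa=\fb(\beta_1)$ and $\fm=P^M\prod_{r\in S}r\cdot\MO_F$.

A prime ideal of $\MO_F$ of odd degree has prime norm. Writing $\beta=x\beta_1$, we see that we must count the prime ideals $\fl$ of degree $d$, prime to $\fm$, of the form
$$\fl=x\fa,\qquad x\equiv1\ ({\rm mod}^*\,P^M),\qquad \chi_r(Nx)=\chi_r(\beta_1^2)\ \ (r\in S).$$
The norm $(\MO_F/r)^*\to\F_r^*$ is onto for $r\neq P$, and the units $\MO_F^*=\F^*$ have square norms. So these conditions define a coset of a subgroup of index $2^kh_M$ in the ray class group modulo $\fm$. We expand its characteristic function in the $2^kh_M$ characters $\omega$ of the quotient.

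Exactly $\delta$ of these characters factor through the degree: the trivial one and, if $\delta=2$, the character $(-1)^{\deg}$. The latter has the same value on $\fa$ as on the primes of degree $d$, by Lemma 1.3(ii). So by the Riemann hypothesis for $F$, each of these $\delta$ characters satisfies
$$\overline{\omega(\fa)}\sum_{\deg\fl=d,\ \fl\nmid\fm}\omega(\fl)=q^d/d+O\big((g_F+1+\deg\fm)\,q^{d/2}\big).$$
For each other $\omega$, the $L$-function is a polynomial of degree at most $2g_F-2+\deg\fm$ whose inverse roots have absolute value $q^{1/2}$ (Weil; see \cite{Ro} Chapter 9). The sum is then $O((g_F+1+\deg\fm)q^{d/2})$. Averaging over $\omega$ gives the result.
\end{proof}

(1.6) A function field of genus $g$ over $\F$ has at least $q^{g-1}(q-1)^2/((q+1)(g+1))$ divisor classes of degree zero \cite{LM}. As $h_0$ is $\delta$ times this class number for $F$,
$$h_0\gg|P|^{1/2}/\deg P.\leqno{(1.6.1)}$$

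\sect{2. Singular invariants of prime discriminant.}

(2.1) Let $\ell$ be a discriminant of degree $d$, and put $E=K(\sqrt\ell)$ and $\MO_E=A[\sqrt\ell]$. The places ramified in $E$ are $(\ell)$ and $\infty$. We recall the theory of complex multiplication (\cite{Ge1} Section 4, \cite{Pa} Section 7.5).

The modules of generic characteristic with complex multiplication by $\MO_E$ have exactly $h=\#{\rm Pic}(\MO_E)$ different $j$-invariants. These are the invariants of the ideals of $\MO_E$, regarded as lattices. They are integral over $A$. Each of them generates over $E$ the maximal unramified abelian extension $H$ of $E$ in which the infinite place splits completely. The group ${\rm Gal}(H/E)\cong{\rm Pic}(\MO_E)$ permutes them simply transitively. We let $H_\ell\in A[X]$ be the monic polynomial with these roots.

The class number $h$ is odd. Indeed, conjugation acts on ${\rm Pic}(\MO_E)$ by inversion, so an ideal $\fa$ whose class has order $\leq2$ satisfies $\overline\fa=x\fa$ with $x\overline x\in\F^*$. This norm is a square in $\F^*$, as $\infty$ ramifies, so we may assume $x\overline x=1$. By Hilbert's Theorem 90, the class of $\fa$ contains a conjugation-invariant ideal. Such an ideal is a product of an ideal of $A$ and a power of $(\sqrt\ell)$, and is therefore principal.

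{\bf 2.2 Lemma.} {\it Let $w$ be a place of $K$ that does not split in $E$. Then $H_\ell$ splits over $E_w$ and has exactly one root in $K_w$.}

We denote this root by $j_w(\ell)$. It is integral if $w$ is finite.

\begin{proof}
The place of $E$ above $w$ is infinite or principal, so it splits completely in $H$. Hence a decomposition group of $w$ in ${\rm Gal}(H/K)$ has order two, and its generator $\rho$ is non-trivial on $E$. We have $\rho c\rho^{-1}=c^{-1}$ for $c\in{\rm Gal}(H/E)$. Fix a root $y$ and write $\rho y=c_0y$ with $c_0\in{\rm Gal}(H/E)$. Then $\rho$ fixes $cy$ if and only if $c^2=c_0$. As $h$ is odd, this has exactly one solution.
\end{proof}

For a supersingular invariant $a\in\F_Q^*$, we write $\La(Q,a)$ for the module $\La(\op)$ of (1.2), where $\op_T=T+\tau+a^{-1}\tau^2$ over $\F_Q$.

{\bf 2.3 Lemma.} {\it
\begin{itemize}
\item[(i)] The root $j_{(\ell)}(\ell)$ is divisible by $\ell$.
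\item[(ii)] Let $Q$ be inert in $E$, and suppose that $a:=j_Q(\ell)\bmod Q$ is non-zero. Then $a$ is supersingular, and $\ell=\beta^2$ for some $\beta\in\La(Q,a)$.
\end{itemize}}

\begin{proof}
Let $Q$ be any prime that does not split in $E$, and suppose that $y=j_Q(\ell)$ is a unit. The module $\psi_T=T+\tau+y^{-1}\tau^2$ over $A_Q$ has an endomorphism $b$ with $\partial b=\sqrt\ell$ and $b^2=\psi_\ell$.

The equation $b\psi_T=\psi_Tb$ determines the coefficients of $b$ recursively from $\partial b$. So they lie in $E_Q$, and the non-trivial automorphism $\sigma$ of $E_Q/K_Q$ maps $b$ to $-b$. As $b^2=\psi_\ell$, the roots of $b$ are integral and its leading coefficient is a unit. Hence $b$ reduces to a non-zero endomorphism $\beta$ of $\op$ with $\beta^2=\ell$ and $\sigma(\beta)=-\beta$.

If $Q$ ramifies, then $\sigma$ is trivial on the residue field, which is a contradiction. This proves (i). If $Q$ is inert, then $\sigma$ induces the Frobenius automorphism, so $\pi\beta=\sigma(\beta)\pi=-\beta\pi$. This proves (ii).
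\end{proof}

{\bf 2.4 Lemma.} {\it We have $|j_\infty(\ell)|\to\infty$ as $d\to\infty$. For large $d$,
$$(-j_\infty(\ell),\ell)_\infty=(T,\ell)_\infty.$$}

\begin{proof}
Write $j(z)$ for the invariant of the lattice $A+Az$. The lattice $A+A\sqrt\ell$ is stable under ${\rm Gal}(E_\infty/K_\infty)$, so $j_\infty(\ell)=j(\sqrt\ell)$.

Let $\xi$ be the period of the Carlitz module; $\xi^{q-1}$ is $-T^q$ times a $1$-unit. The parameter at the cusp is $t(z)=(\xi\exp_A(z))^{-1}$, where
$$\exp_A(z)=z\prod_{a\in A\ {\rm monic}}\big(1-(z/a)^{q-1}\big).$$
As the distance of $z$ from $K_\infty$ tends to infinity, $t(z)$ tends to $0$ and $j(z)=-t(z)^{1-q}+O(1)$ (\cite{Ge2} Sections 4--6).

For $z=\sqrt\ell$, this distance is $q^{d/2}$. Moreover $z^{q-1}\in K$, so $\exp_A(z)=zu$ with $u\in K_\infty^*$. For large $d$ it follows that $j_\infty(\ell)$ is $T^q\ell^{(q-1)/2}u^{q-1}$ times a $1$-unit of $K_\infty$. Thus it equals $T\ell^{(q-1)/2}$ up to a square. Using $(\ell,\ell)_\infty=(-1,\ell)_\infty$, we get
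$$(-j_\infty(\ell),\ell)_\infty=(T,\ell)_\infty\,(-1,\ell)_\infty^{(q+1)/2}.$$
The last factor is $1$, since either $-1$ is a square in $\F$ or $(q+1)/2$ is even.
\end{proof}

{\bf 2.5 Lemma.} {\it Let $y$ run through the roots of $H_\ell$ in $E_\infty$. Then $\log_q|y|\geq1$ for each $y$, and $\sum_y\log_q|y|\ll d^2q^{d/2}$.}

\begin{proof}
By the reduction theory of binary forms \cite{Ar}, each root is $j(z)$ for some $z=(b+\sqrt\ell)/a$, where $a,b\in A$, $a$ is monic, $\deg b<\deg a<d/2$, and $b^2\equiv\ell\pmod a$. For such $z$, Theorem 2.8.2 of \cite{Br} gives
$$\log_q|j(z)|=\tfrac{q+1}{2}\,q^{(d+1)/2-\deg a}.$$
For given $a$, the number of possible $b$ is at most the number of monic divisors of $a$. Summed over the monic $a$ of degree $i$, this is $(i+1)q^i$. Summing over $i<d/2$ gives the bound.
\end{proof}

\sect{3. The product formula.}

(3.1) Let $j\neq0$ be algebraic over $K$, not necessarily separable. Let $m\in K[X]$ be its minimal polynomial, $e$ its degree, and $\nu=(-1)^em(0)$ its norm. We put
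$$f(X):=m(X)/m(0).$$
Let $S_0$ be the finite set of primes $Q$ such that $m\notin A_Q[X]$ or $v_Q(\nu)\neq0$. For $Q\notin S_0$, the polynomial $f$ lies in $A_Q[X]$ and its leading coefficient is a unit.

{\bf 3.2 Proposition.} {\it For each discriminant $\ell$ of sufficiently large degree, $f$ and $H_\ell$ have no common root, and
$$\prod_{Q\ {\rm inert\ in}\ K(\sqrt\ell)}(-1)^{v_Q(f(j_Q(\ell)))}=(T^e\nu,\ell)_\infty.$$}

\begin{proof}
The element $j$ has complex multiplication by at most one field, which gives the first assertion. So $R:=\prod_{H_\ell(y)=0}f(y)$ lies in $K^*$, and Hilbert reciprocity gives $\prod_w(R,\ell)_w=1$.

The symbol is trivial if $w$ splits in $E$. Otherwise, by Lemma 2.2, $R$ is $f(j_w(\ell))$ times a norm from $E_w$, and so
$$(R,\ell)_w=(f(j_w(\ell)),\ell)_w.$$
If $w=Q$ is inert, this is the factor in the stated product. If $w=(\ell)$, which is not in $S_0$ for large degree, then $f(j_w(\ell))\equiv f(0)=1$ by Lemma 2.3(i), and the symbol is trivial. If $w=\infty$ and $\deg\ell$ is large, then $f(j_\infty(\ell))$ is $(-j_\infty(\ell))^e/\nu$ times a $1$-unit. By Lemma 2.4 the symbol is $(T^e\nu,\ell)_\infty$.
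\end{proof}

\sect{4. Approximation at a supersingular prime.}

(4.1) In this section we fix a prime $P$ and a module $\psi_T=T+g_0\tau+\Delta\tau^2$ over $A_P$ whose reduction $\op$ is supersingular. The notation $\MO,\pi,\La$ is that of Section 1.

Let $W$ be the ring of integers in the unramified quadratic extension of $K_P$, with residue field ${\bf k}$ and non-trivial automorphism $\sigma$. As $\pi^2$ is central, $\MO\subset{\bf k}\{\tau\}$. For $\beta\in\La$ we have $\sigma(\beta)=-\beta$. For $g\in g_0+PW$, define the module $\psi^g$ by
$$\psi^g_T=T+g\tau+\Delta\tau^2.$$
Since $nq\geq n+2$ for $n\geq1$, we have
$$x\cdot P^nu\equiv(\partial x)P^nu\pmod{P^{n+2}}\qquad(x,u\in W\{\tau\},\ n\geq1).\leqno{(4.1.1)}$$

(4.2) Let $\theta$ be the image of $T$ in $\F_P$. Consider the ${\bf k}$-linear map
$$D:{\bf k}\{\tau\}\longrightarrow{\bf k}\{\tau\},\qquad D(u)=u\op_T-\theta u.$$
It raises degrees by two, and $\partial D(u)=0$. So $D$ is injective, its cokernel $V$ has the basis $1,\tau$, and the elements without constant term map onto the line $V_1={\bf k}\tau$ of $V$.

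Right multiplication by $\beta\in\MO$ acts on $V$, preserves $V_1$, and acts on $V/V_1$ as $\partial\beta$. We claim:
$$\mbox{Each }\beta\in\La\mbox{ acts on }V_1\mbox{ as }-\partial\beta.\leqno{(4.2.1)}$$
To see this, let a variable $t$ act on ${\bf k}\{\tau\}$ as right multiplication by $\op_T$. This gives a free ${\bf k}[t]$-module of rank two whose fibre at $t=\theta$ is $V$. On it, $\beta$ anticommutes with the injective operator $\pi$, and so has trace zero. This proves (4.2.1).

Note that $\partial\beta\neq0$ if $P\nmid\beta^2$.

(4.3) Fix $g$ and $n\geq1$. We say that $\beta\in\MO$ {\em lifts to level} $n$ for $\psi^g$ if there is some $b\in W\{\tau\}$ that reduces to $\beta$ and satisfies
$$[\psi^g_T,b]:=\psi^g_Tb-b\psi^g_T=P^nc\quad\mbox{with } c\in W\{\tau\}.$$
This depends only on $g$ modulo $P^n$. By (4.1.1),
$$[\psi_T^g,P^iu]\equiv-P^iD(\overline u)\pmod{P^{i+1}}\qquad(i\geq1).$$
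As $D$ is injective, $b$ is unique modulo $P^n$. The same formula shows that the class $o_n(\beta)$ of $c$ in $V$ is independent of $b$, and that it vanishes if and only if $\beta$ lifts to level $n+1$. The class lies in $V_1$, since a commutator has no constant term.

The elements that lift to level $n$ form an $A$-subalgebra of $\MO$. By (4.1.1), $o_n$ is $A$-linear on it, where $A$ acts on $V_1$ through $\F_P$. Induction on $n$ yields:
$$\mbox{Each element of }P^{n-1}\MO\mbox{ lifts to level }n.\leqno{(4.3.1)}$$

{\bf 4.4 Lemma.} {\it Let $\beta\in\La$ with $P\nmid\beta^2$. There is an element $g_\beta\in g_0+PA_P$ such that, for all $g$ and $n$, $\beta$ lifts to level $n$ for $\psi^g$ if and only if $g\equiv g_\beta\pmod{P^n}$. The module $\psi^{g_\beta}$ has an endomorphism over $W$ with square $\beta^2\in A$.}

\begin{proof}
Suppose that $b$ lifts $\beta$ to level $n$ for $\psi^g$. If we replace $g$ with $g+aP^n$, then $c$ changes modulo $P$ by $\overline a\tau\beta-(\partial\beta)\overline a\tau$. By (4.2.1), $o_n(\beta)$ changes by $-2(\partial\beta)\overline a\,\tau$. So exactly one $\overline a\in{\bf k}$ makes it vanish. By induction we get a unique $g_\beta\in g_0+PW$ with the first property.

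Applying $\sigma$ and using uniqueness gives $\sigma(g_\beta)=g_{-\beta}=g_\beta$. Hence $g_\beta\in A_P$.

If $\deg_\tau b\leq\deg_\tau\beta$, then $\deg_\tau c\leq\deg_\tau\beta+2$. So the correction $P^nu$ with $D(\overline u)=\overline c$ can be chosen of degree $\leq\deg_\tau\beta$ as well. Therefore the successive lifts converge to a polynomial $b\in W\{\tau\}$ that commutes with $\psi_T^{g_\beta}$. By the uniqueness of lifts, $b^2=\psi^{g_\beta}_{\beta^2}$.
\end{proof}

{\bf 4.5 Lemma.} {\it For each $n\geq1$ there is some $\beta\in\La$ with $P\nmid\beta^2$ that lifts to level $n$ for the given module $\psi=\psi^{g_0}$.}

\begin{proof}
We first observe that $\pi$ does not lift to level $2$. A lift $b$ would satisfy $b^2\equiv\psi_{\epsilon P}\pmod{P^2}$, by (1.1.1) and uniqueness. This gives $(\partial b)^2\equiv\epsilon P\pmod{P^2}$, which is impossible as $P$ is a uniformizer of $W$. Hence $[\psi_T,\tau^{\deg P}]=Pc_1$, where $c_1$ has non-zero class in $V$.

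Put $x_n=\psi_P^{\,n-1}\tau^{\deg P}$. Repeated use of (4.1.1) gives
$$[\psi_T,x_n]=\psi_P^{\,n-1}Pc_1\equiv P^nc_1\pmod{P^{n+1}}.$$

We now use induction on $n$. The case $n=1$ is Lemma 1.3(i). Let $b$ lift $\beta$ to level $n$. Then $x_nb$ reduces to $\gamma:=P^{n-1}\pi\beta\in\La$. As $\partial x_n=0$,
$$[\psi_T,x_nb]=[\psi_T,x_n]\,b+x_n[\psi_T,b]\equiv P^nc_1b\pmod{P^{n+1}}.$$
So $\gamma$ lifts to level $n$, and $o_n(\gamma)\neq0$ because $\beta$ acts invertibly on $V$.

The module $\psi$ is fixed by $\sigma$, while $\beta$ and $\gamma$ change sign. Hence both $o_n(\beta)$ and $o_n(\gamma)$ lie in $\{a\tau\in V_1~|~\sigma(a)=-a\}$, which is a line over $\F_P$. We may therefore choose $u\in A$ with $o_n(\beta+u\gamma)=0$. Then $\beta+u\gamma$ lifts to level $n+1$, and its square $N(1+uP^{n-1}\pi)\beta^2$ is prime to $P$.
\end{proof}

{\bf 4.6 Proposition.} {\it For each $M\geq1$ there is some $\beta_1\in\La$ with $P\nmid\beta_1^2$ and the following property. If $\beta\in\beta_1+P^M\La$ and $\ell=\beta^2$ is a discriminant, then $P$ is inert in $K(\sqrt\ell)$ and
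$$j_P(\ell)\equiv j(\psi)\pmod{P^M}.$$}

\begin{proof}
Take $\beta_1$ from Lemma 4.5 with $n=M$. Then $P\nmid\ell$. As $K(\sqrt\ell)$ embeds into $B$, the prime $P$ is inert in it.

By (4.3.1), $\beta$ also lifts to level $M$ for $\psi$. Lemma 4.4 gives $g_\beta\equiv g_0\pmod{P^M}$, and shows that $\psi^{g_\beta}$ has complex multiplication by $A[\sqrt\ell]$. Its invariant $g_\beta^{q+1}/\Delta$ is a root of $H_\ell$ in $K_P$, so it equals $j_P(\ell)$ by Lemma 2.2.
\end{proof}

\sect{5. Counting supersingular primes.}

(5.1) Let $\phi$ be a Drinfeld module over a finite extension $L$ of $K$, with $j=j(\phi)\neq0$. We keep the notation $m,e,\nu,f,S_0$ of (3.1).

Call $(Q,a)$ a {\em supersingular pair} if $Q\notin S_0$ is a prime and $a\in\F_Q$ is a supersingular invariant with $f(a)=0$. Then $a\neq0$, and each $Q$ occurs in at most $e$ pairs. Let $\Sigma$ be the set of primes that occur, and $s(n)$ the number of those of degree $\leq n$.

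For each pair $(Q,a)$ there is a place of $L$ above $Q$ at which $j$ reduces to $a$. As $\phi$ has good reduction almost everywhere,
$$N_\phi(n)\geq s(n)-O(1).\leqno{(5.1.1)}$$
From now on, implied constants may depend on $\phi$.

{\bf 5.2 Theorem.} {\it The bounds $(0.2.1)$ hold under each of the following conditions.
\begin{itemize}
\item[(I)] $T^e\nu$ is not a square in $K_\infty$.
\item[(II)] There are a prime $P$ and a module $\psi$ over $A_P$ with supersingular reduction such that $f(j(\psi))$ is non-zero and has odd valuation at $P$.
\end{itemize}}

\begin{proof}
By (5.1.1) it suffices to prove the bounds for $s(n)$.

(i) {\em Choice of discriminants.} Let $d$ be odd and large, and let $S$ be a set of $k$ primes.

In case (I), the classes of $cT$ with $c\in\F^*$ generate $K_\infty^*/K_\infty^{*2}$. So we can fix $c$ with $(T^e\nu,cT)_\infty=-1$. We require $S\supset S_0$, and consider the discriminants $\ell$ of degree $d$ with leading coefficient $c$ and with $\chi_r(\ell)=1$ for all $r\in S$.

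In case (II) we may assume that (I) fails. Choose $M\geq1$ such that $v_P\circ f$ is constant on $j(\psi)+P^MA_P$, and take $\beta_1$ from Proposition 4.6. We require $S\supset S_0\setminus\{P\}$ and $P\notin S$, and consider the discriminants $\ell=\beta^2$ with $\beta$ as in (1.4.1).

In either case let $\ML(S,d)$ be a set of representatives of these discriminants up to constant factors. There are constants $\kappa,C>0$, independent of $S$ and $d$, such that
$$\#\ML(S,d)\geq\kappa\,2^{-k}q^d/d-C(1+\deg S)\,q^{d/2}.\leqno{(5.2.1)}$$
In case (II) this follows from Proposition 1.5, as at most two ideals have a given prime norm. In case (I) it follows in the same way from Weil's bound for the non-trivial products of the Dirichlet characters $\chi_r$. In the rest of the proof, references to $P$ are to be ignored in case (I).

(ii) {\em Each discriminant produces a supersingular pair.} We claim that for each $\ell\in\ML(S,d)$ there is a supersingular pair $(Q,a)$ such that
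$$\begin{array}{l}
Q\notin S\cup\{P\},\qquad \deg Q\leq n_d:=\lceil C_1d^2q^{d/2}\rceil,\\[2pt]
\ell=\beta^2\mbox{ for some }\beta\in\La(Q,a).
\end{array}\leqno{(5.2.2)}$$
Here neither $C_1$ nor the required size of $d$ depends on $S$. We call such a pair a {\em witness} of $\ell$.

Apply Proposition 3.2. In case (I) its right hand side is $-1$. In case (II) its right hand side is $1$, while the factor at $P$ on the left is $-1$ by Proposition 4.6. So there is an inert prime $Q\neq P$ for which $v_Q(f(j_Q(\ell)))$ is odd.

The primes of $S$ split in $K(\sqrt\ell)$, so $Q\notin S$ and therefore $Q\notin S_0$. Hence $a=j_Q(\ell)\bmod Q$ is a root of $f$, and $a\neq0$. By Lemma 2.3(ii), $(Q,a)$ is a supersingular pair and $\ell$ is the square of an element of $\La(Q,a)$.

It remains to bound $\deg Q$. Let $b\in A$ be a common denominator of the coefficients of $f$. Then $\prod_{H_\ell(y)=0}bf(y)$ is a non-zero element of $A$ divisible by $Q$. By Lemma 2.5 its degree is $O(d^2q^{d/2})$. This proves the claim.

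By Lemma 1.3(iii), a pair with $\deg Q>2d$ is a witness of at most one $\ell\in\ML(S,d)$. Consequently,
$$e\,s(n_d)\geq\#\{\ell\in\ML(S,d)~|~\ell\mbox{ has no witness with }\deg Q\leq2d\}.\leqno{(5.2.3)}$$

(iii) {\em The first bound.} Suppose that $s(2d)\leq d/4$. Let $S$ consist of $S_0$ and the primes of $\Sigma$ of degree $\leq2d$, with $P$ removed. Then $k\leq d/4+O(1)$ and $\deg S=O(d^2)$. As $q\geq3$, (5.2.1) gives $\#\ML(S,d)\geq q^{3d/4}$ for large $d$. No witness has $\deg Q\leq2d$, so $s(n_d)\geq q^{3d/4}/e$ by (5.2.3).

Whether or not the supposition holds, we find $s(q^d)\geq d/4$ for all large odd $d$. Thus $s(n)\gg\log n$.

(iv) {\em The second bound.} We may assume that $s(n)\leq n^2$ for all large $n$, as otherwise there is nothing to show. Let $h_0(Q,a)$ be the class number of (1.4) attached to $\La(Q,a)$. By (1.6.1), the sum of $1/h_0(Q,a)$ over all supersingular pairs converges. So we can fix a finite set $S$ as in (i) such that
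$$\sum_{(Q,a),\ Q\notin S\cup\{P\}}\frac{2}{h_0(Q,a)}\leq\frac\kappa2.$$
Let $(Q,a)$ be one of the pairs in this sum, with $\deg Q\leq2d$. We apply Proposition 1.5 to $\La(Q,a)$ with $M=0$. It shows that $(Q,a)$ is a witness of at most
$$\frac{2}{h_0(Q,a)}\,2^{-k}q^d/d+O(d\,q^{d/2})$$
elements of $\ML(S,d)$. There are $O(d^2)$ such pairs. Hence (5.2.1) and (5.2.3) give
$$e\,s(n_d)\geq\frac\kappa2\,2^{-k}q^d/d-O(d^3q^{d/2}).$$
As $k$ is fixed, $s(n_d)\gg q^d/d\gg n_d^2/(\log n_d)^5$ for all large odd $d$.
\end{proof}

{\bf 5.3 Theorem.} {\it Let $q$ be odd, and let $\phi$ be a Drinfeld $A$-module of rank two over a finite extension $L$ of $K$. Suppose that $\phi$ has good supersingular reduction at a place $v$ above a prime $P$, and that $L_v=K_P$. Then $\phi$ has infinitely many supersingular places, and the bounds $(0.2.1)$ hold.}

\begin{proof}
Suppose first that $j=j(\phi)=0$. The module $T+\tau^2$ has the constants $\F_{q^2}$ as endomorphisms. At a prime $Q$ of odd degree they do not all commute with $\tau^{\deg Q}$. So the invariant $0$ is supersingular at every such prime, and the bounds are clear.

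Now let $j\neq0$. Over $L_v=K_P$, the module $\phi$ is isomorphic to a module $T+g\tau+\Delta\tau^2$ over $A_P$ with supersingular reduction. As $K_P/K$ is separable, $j\in K_P$ is a simple root of $f$.

For $i\geq1$, replace $\Delta$ with $\Delta/(1+P^i)$. This gives a module $\psi$ over $A_P$ with the same reduction and with $j(\psi)=j(1+P^i)$. For large $i$,
$$v_P(f(j(\psi)))=v_P(jf'(j))+i.$$
Choosing the parity of $i$ suitably, we obtain condition (II) of Theorem 5.2.
\end{proof}

{\bf 5.4 Corollary.} {\it Let $q$ be odd. A Drinfeld module of rank two over $\F_q(T)$ has either no supersingular prime or infinitely many. More generally, if $L=K(j(\phi))$, then the set of supersingular places of local degree one over $K$ is empty or infinite.}

\begin{proof}
The first assertion is the case $L=K$ of Theorem 5.3. For the second, we may assume $j\neq0$. If the set is non-empty, then $j$ is separable over $K$, and we have shown that $\Sigma$ is infinite. For almost all supersingular pairs $(Q,a)$, the root $a$ of $f$ modulo $Q$ is simple. It then lifts to $A_Q$ and defines a place of $L$ of local degree one.
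\end{proof}

\sect{6. Examples and concluding remarks.}

Up to a bounded error, $N_\phi(n)$ depends only on $j(\phi)$. So we may say that an invariant $j$ satisfies (0.2.1). To apply Section 5, we need supersingular invariants in the prime fields. Their existence is well known; we include the argument.

{\bf 6.1 Lemma.} {\it If $\deg P\geq2$, there is a supersingular invariant in $\F_P^*$.}

\begin{proof}
By Lemma 2.3(ii) it suffices to find a discriminant $\ell$ such that $P$ is inert and $j_P(\ell)$ is a unit.

If $\deg P$ is odd, choose $\ell=cT$ with $c\in\F^*$ and $\chi_P(\ell)=-1$. The only root of $H_\ell$ is the invariant of $c^{-1}(\sqrt\ell+\tau)^2$, namely
$$c^{-1}\ell^{(q+1)/2}(1+\ell^{(q-1)/2})^{q+1}.$$
All its prime factors are linear, so it is a unit at $P$.

If $\deg P$ is even, take any discriminant $\ell$ with $\chi_P(\ell)=-1$. By Deuring's criterion, a module with complex multiplication has supersingular reduction exactly at the primes that do not split in its CM field (see \cite{BPP} Proposition 2.1). Thus $j_P(\ell)\bmod P$ is supersingular. The invariant $0$ is not, because $P$ splits in $\F_{q^2}(T)$.
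\end{proof}

{\bf 6.2 Corollary.} {\it Suppose that $j\in K^*$ does not satisfy $(0.2.1)$. Then:
\begin{itemize}
\item[(a)] $Tj$ is a square in $K_\infty$;
\item[(b)] each prime of degree $\geq2$ has even multiplicity in the numerator of $j$;
\item[(c)] there is no prime modulo which $j$ is a non-zero supersingular invariant.
\end{itemize}
In particular, there are $O(q^{3n/2})$ such $j$ whose numerator and denominator have degree $\leq n$.}

\begin{proof}
Here $f(X)=1-X/j$. Part (a) is Theorem 5.2(I). For (b), suppose that $v_P(j)$ is positive and odd, with $\deg P\geq2$. Let $y\in A_P^*$ lift the invariant of Lemma 6.1. Then $v_P(f(y))=-v_P(j)$, so (II) holds with $\psi_T=T+\tau+y^{-1}\tau^2$. Part (c) is Theorem 5.3 for $T+\tau+j^{-1}\tau^2$. Finally, (b) leaves $O(q^{n/2})$ possible numerators, and there are $O(q^n)$ denominators.
\end{proof}

Condition (a), and condition (b) for primes of even degree, are of the kind already used in \cite{Br} and \cite{Po}. We claim no novelty for them as criteria for infinitude.

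{\bf 6.3 Corollary.} {\it Let $L/K$ be finite and separable, and let $\MO_L$ be the integral closure of $A$ in $L$. Let $U_n$ be the set of $j\in\MO_L$ all of whose conjugates have absolute value $\leq q^n$. The proportion of $j\in U_n$ that satisfy $(0.2.1)$ tends to $1$ as $n\to\infty$.}

\begin{proof}
Let $v$ run through the finite places of $L$ with $L_v=K_P$ and $\deg P\geq2$, and write $|v|$ for the order of the residue field. The sum of $1/|v|$ over all places of $L$ diverges. The ramified places are finite in number, and those of residue degree $\geq2$ contribute a convergent sum. So the sum over our places $v$ diverges too.

For each $v$ choose $a_v\in\F_P^*$ by Lemma 6.1. If $j\equiv a_v\pmod v$ for some $v$, then Theorem 5.3 applies to $T+\tau+j^{-1}\tau^2$. Given finitely many $v$, the $\F$-vector space $U_n$ maps onto the product of their residue fields for large $n$. So the proportion of exceptions is eventually at most the finite product $\prod_v(1-1/|v|)$, which can be made arbitrarily small.
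\end{proof}

{\bf 6.4 Example.} Let $q\equiv5$ or $7\pmod8$ and $\phi_T=T+\tau+T\tau^2$. Then $j=1/T$ fulfills both (a) and (b) of Corollary 6.2, so these conditions give no information. The polynomial $P=T^2+\frac12$ is prime. The coefficient of $\tau^2$ in $\phi_P$ is $1+T^2+T^{1+q^2}$, which is congruent to $1+2T^2\equiv0$ modulo $P$. So $P$ is supersingular, and $\phi$ has infinitely many supersingular primes.

{\bf 6.5 Example} (Poonen \cite{Po}). Let $\phi_T=T(1-\tau)^2$, with $j=4T^q$. For $P\neq T$, Frobenius acts unipotently on the $T$-torsion, so its trace is $\equiv2\pmod T$. By (1.1.1), $P$ is not supersingular. At $T$ the reduction is bad, since $v_T(j)$ is not divisible by $q+1$. So the first alternative of Corollary 5.4 occurs.

The reduction at $T$ is potentially good and supersingular, as $j\equiv0\pmod T$. Hence in Theorem 5.3 we cannot replace ``good'' with ``potentially good''. Nor can we simply drop the condition $L_v=K_P$.

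{\bf 6.6 Question.} Which $j\in K$ fall under the first alternative? Our results give no algorithm that terminates for these. In particular, we do not know whether the absence of supersingular primes is always explained by the Galois action on torsion points, as it is in Example 6.5.

(6.7) Heuristics of Lang--Trotter type suggest that $N_\phi(n)$ has order $q^{n/2}/n$ for a typical module. The bounds (0.2.1) are far below this, and the method does not seem able to reach it: the $q^d$ polynomials of degree $d$ only yield primes whose degree is bounded by about $q^{d/2}$.

\end{document}
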